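\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{prop}{Proposition}[subsection]
\newtheorem{opr}[prop]{Definition}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{exam}[prop]{Example}
\newtheorem{lem}[prop]{Lemma}
\newcommand{\proof}{\noindent{\em Proof. }}
\newcommand{\done}{\hfill$\Box$\medskip}

\title{Almost All Calabi-Yau Hypersurfaces in Toric Varieties
are Towers of Fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An $n$-dimensional reflexive polyhedron $\Delta$ defines a family
${\cal F}(\Delta)$ of Calabi-Yau varieties of dimension $n-1$. Computer
searches have shown that for $n=4$ nearly all of these families are fibred.
We prove a theorem of this kind in high dimension. For a proportion of the
$n$-dimensional reflexive polyhedra which tends to $1$, the general members
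of ${\cal F}(\Delta)$ and of the mirror family ${\cal F}(\Delta^*)$ are
birational to towers of at least $n-34$ nested Calabi-Yau fibrations, with
smallest fibre of dimension at most $33$.

We also show that one large Hodge number forces a long tower, and that a
sufficiently large number of monomials forces a fibration by curves of
genus one. The thresholds are doubly exponential in $n$, but far below the
largest possible values. Examples without any fibration show that doubly
exponential thresholds are necessary.
\end{abstract}

\section{Introduction}

Batyrev \cite{bat} attached to every $n$-dimensional reflexive polyhedron
$\Delta$ a family ${\cal F}(\Delta)$ of Calabi-Yau hypersurfaces. He showed
that passing to the dual polyhedron $\Delta^*$ exchanges $h^{1,1}$ and
$h^{n-2,1}$, and that there are finitely many such families in each
dimension. One would like to know what a typical member of this finite list
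looks like.

For $n=4$ the answer was found by computer. Kreuzer and Skarke \cite{ks}
listed the $473{,}800{,}776$ reflexive polyhedra. Huang and Taylor checked
that all but $29{,}223$ of them contain a reflexive polygon \cite{ht2}, and
that such a polygon is present whenever one of the two Hodge numbers is at
least $150$ \cite{ht1}. The polygon gives a birational fibration by curves
of genus one. Complete intersections in products of projective spaces
behave similarly \cite{aggl}. These observations suggest that most
Calabi-Yau varieties are fibred, and that large Hodge numbers force a
fibration. This matters for the finiteness problem, because boundedness
theorems are available in the fibred case \cite{gross,bds}.

The observations rest on complete lists, which do not exist for reflexive
polyhedra of dimension $n\geq 5$. The known results valid in all dimensions
bound the size of a polyhedron \cite{hensley,lz,nill,akn,bkn}. To our
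knowledge, none of them relates its size to fibrations.
\medskip

In this paper we prove such a relation. We define an integer $g(\Delta)$
between $0$ and $n-2$, called the {\em defect}. A general member of
${\cal F}(\Delta)$ has a Calabi-Yau birational model $X$ with a tower
\[ X\longrightarrow B_1\longrightarrow B_2\longrightarrow\cdots
\longrightarrow B_m,\qquad m=n-2-g(\Delta). \]
Here the $B_i$ are toric varieties of strictly decreasing positive
dimensions, and the general fibre of each $X\rightarrow B_i$ is a
Calabi-Yau variety of positive dimension. Defect $0$ means that $X$ is
fibred compatibly in curves of genus one, in K3 surfaces, in Calabi-Yau
$3$-folds, and so on. Our main result is the following
(Theorem \ref{almost}).
\medskip

{\em For large $n$, the proportion of $n$-dimensional reflexive polyhedra
with $g(\Delta)>32$ or $g(\Delta^*)>32$ is at most $2^{-2^{2^n/25}}$.}
\medskip

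The same method gives a bound for every single polyhedron
(Theorem \ref{hodge}).
\medskip

{\em If $n\geq4$ and $g=g(\Delta)$, then}
\[ \log_2\max\{h^{1,1},\,h^{n-2,1}\}\leq(4g+60)\,(5/6)^g\,2^n. \]

The largest value of the left side has order $2^n$. So Hodge numbers which
are at least a fixed power of the largest possible ones force a tower of
length $n-O(1)$, on both sides of the mirror. For curves of genus one we
obtain an explicit criterion (Theorem \ref{genusone}).
\medskip

{\em If $\Delta$ has more than $(2n+2)^n\,511^{2^{n-4}}$ integral points,
then a general member of ${\cal F}(\Delta)$ is birational to a Calabi-Yau
variety fibred in curves of genus one.}
\medskip

For comparison, some reflexive polyhedra have at least
$(2n)^{-n}\,1806^{2^{n-4}}$ integral points.

We do not prove that almost all families have fibres of genus one: our
bound for the dimension of the smallest fibre is $33$. Families are counted
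by their polyhedra, as in \cite{ks,ht2}, and Calabi-Yau varieties may have
canonical singularities, as in \cite{bat}. The estimates are meant for
large $n$ and give nothing new for $3$-folds.
\bigskip

The paper is arranged as follows.
\medskip

Section 2 fixes the notation and constructs towers of fibrations from flags
of subspaces. The link between slices of $\Delta^*$ and fibrations is due to
Avram, Kreuzer, Mandelberg and Skarke \cite{akms}. We use a variant in
which the slice need not be reflexive.
\medskip

Section 3 studies positive linear relations among the integral points of
$\Delta^*$. The use of Diophantine approximation here goes back to Hensley
\cite{hensley} and to Lagarias and Ziegler \cite{lz}. An inequality of
Averkov \cite{averkov} allows the logarithms of the coefficients to double
at each step. The new point is Lemma \ref{key}: a step which comes near to
this rate produces a fibration. Every missing fibration therefore costs a
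fixed factor in the exponent.
\medskip

Section 4 deduces the bound for the Hodge numbers and the criterion for
fibres of genus one.
\medskip

Section 5 contains the counting argument. It ends with Calabi-Yau
hypersurfaces which have doubly exponential Picard number and no fibration,
toric or not, on any Calabi-Yau birational model.

\section{Fibrations of toric hypersurfaces}

\subsection{Basic notation}

We work over ${\bf C}$. Logarithms are to the base $2$, except for $\ln$.
\medskip

$M$, $N$ are dual lattices of rank $n$, and ${\bf T}$ is the torus with
character lattice $M$;

$\Delta\subset M_{\bf Q}$ is a reflexive polyhedron: it contains $0$ in its
interior, and both $\Delta$ and
$\Delta^*=\{y\mid\langle x,y\rangle\geq-1\mbox{ for all }x\in\Delta\}$ have
integral vertices;

$l(\Theta)$ and $l^*(\Theta)$ are the numbers of integral points in a
polyhedron $\Theta$ and in its relative interior;

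$h(y)=-\min_{x\in\Delta}\langle x,y\rangle$;

$A=\Delta^*\cap N\setminus\{0\}$;

$\rho(v)=1+\max_{x\in\Delta}\langle x,v\rangle$ for $v\in A$;

$Z_f\subset{\bf T}$ is the hypersurface defined by a general Laurent
polynomial $f$ with Newton polyhedron $\Delta$;

$\overline Z_f$ is its closure in the toric variety ${\bf P}_\Delta$, and
$\hat Z_f$ is a maximal projective crepant partial desingularization of
$\overline Z_f$ as in \cite[\S4.2]{bat};

$s_1,s_2,\ldots=2,3,7,43,\ldots$ is Sylvester's sequence, defined by
$t_j=s_1\cdots s_j$ and $s_{j+1}=t_j+1$.
\medskip

The function $h$ is subadditive and positively homogeneous. It takes
positive {\em integral} values on $N\setminus\{0\}$, and
$A=\{v\in N\mid h(v)=1\}$. For Sylvester's sequence one has
\begin{equation}
\sum_{i\leq j}\frac1{s_i}=1-\frac1{t_j},\qquad
t_j\geq1806^{2^{j-4}}\geq2^{(2/3)2^j}\quad(j\geq4).
\label{sylv}
\end{equation}

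A {\em Calabi-Yau variety} is a normal irreducible projective variety $X$
with Gorenstein canonical singularities, trivial canonical class, and
$H^i(X,{\cal O}_X)=0$ for $0<i<\dim X$.

\begin{theo}
{\rm \cite[\S\S4.3, 4.4]{bat}} Let $n\geq4$. The Picard number of
$\hat Z_f$ is
\[ h^{1,1}=l(\Delta^*)-n-1-\sum_{{\rm codim}\,\Theta^*=1}l^*(\Theta^*)
+\sum_{{\rm codim}\,\Theta^*=2}l^*(\Theta^*)\,l^*(\Theta), \]
where $\Theta^*$ runs over faces of $\Delta^*$ and $\Theta$ is the dual
face of $\Delta$. The number $h^{n-2,1}(\hat Z_f)$ is given by the same
formula with $\Delta$ and $\Delta^*$ exchanged.
\label{formula}
\end{theo}

In particular, both numbers are at most $l(\Delta)\,l(\Delta^*)$.

\subsection{Balanced subspaces}

\begin{opr}
{\rm A subspace $U\subset N_{\bf Q}$ is {\em balanced} if every element of
$U$ is a nonnegative combination of elements of $A\cap U$. A {\em balanced
flag} of length $m\geq0$ is a chain of balanced subspaces
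\[ U_1\subsetneq\cdots\subsetneq U_m,\qquad 2\leq\dim U_i\leq n-1. \]
The {\em defect} of $\Delta$ is $g(\Delta)=n-2-m$, where $m$ is the largest
length of a balanced flag.}
\end{opr}

The following lemma is a form of results in \cite{acg,bat2}.

\begin{lem}
Let $n\geq2$, and let $S\subset M$ be a finite set whose convex hull
contains $0$ in its interior. Let $Y$ be a projective toric
compactification of ${\bf T}$ such that
$\min_{x\in S}\langle x,v\rangle=-1$ for the primitive generator $v$ of
every ray of its fan. Then the closure $X\subset Y$ of the hypersurface
defined by a general Laurent polynomial $f$ with support $S$ is a
Calabi-Yau variety.
\label{cy}
\end{lem}

\proof Write $D_v$ for the toric divisors and take $K_Y=-\sum D_v$. Then
$K_Y+X={\rm div}\,f$. Let $\pi:Y'\rightarrow Y$ be a projective toric
resolution whose fan refines the normal fan of the convex hull of $S$. The
strict transform $X'$ is a general member of a big linear system without
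base points. So $X'$ is smooth and transversal to the toric strata, and
$H^i(Y',{\cal O}(-X'))=0$ for $i<n$. Hence $X'$ is connected and
$H^i(X',{\cal O})=0$ for $0<i<n-1$.

For each ray of $Y'$ put $c_v=-\min_{x\in S}\langle x,v\rangle\geq1$. Then
\[ K_{Y'}+X'=\pi^*(K_Y+X)+\sum(c_v-1)D_v. \]
Thus $(Y,X)$ is purely log terminal, and $X$ is normal \cite[5.51]{km}. By
adjunction \cite[\S4.1]{kollar}, $K_X+{\rm Diff}\sim0$ with ${\rm Diff}$
effective. The displayed formula shows that $-{\rm Diff}$ is the
push-forward of the effective divisor $\sum(c_v-1)D_v|_{X'}$. Therefore
${\rm Diff}=0$, $K_X\sim0$, and $X$ is canonical. Canonical singularities
are rational, so $H^i(X,{\cal O})=H^i(X',{\cal O})$. \done

\begin{prop}
Let $U_1\subset\cdots\subset U_m$ be a balanced flag. There are a
Calabi-Yau variety $X$ birational to $Z_f$, projective toric varieties
$B_i$ of dimension $n-\dim U_i$, and surjective morphisms
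$X\rightarrow B_1\rightarrow\cdots\rightarrow B_m$, such that the general
fibre of $X\rightarrow B_i$ is a Calabi-Yau variety of dimension
$\dim U_i-1$.
\label{tower}
\end{prop}

\proof For $a\in{\bf Q}^A$ consider the bounded polyhedron
\[ Q(a)=\{x\in M_{\bf Q}\mid\langle x,v\rangle\geq-a_v
\mbox{ for all }v\in A\}. \]
For a basis $I\subset A$ of $N_{\bf Q}$, let $x_I(a)$ be the solution of
$\langle x,v\rangle=-a_v$, $v\in I$. We get finitely many linear forms
$\phi_{I,v}(a)=\langle x_I(a),v\rangle+a_v$, $v\in A$.

Suppose that $a,b\geq0$ and that none of these forms has opposite signs at
$a$ and $b$. Every vertex of $Q(a+b)$ has the form
$x_I(a+b)=x_I(a)+x_I(b)$. From $\phi_{I,v}(a+b)\geq0$ we get
$x_I(a)\in Q(a)$ and $x_I(b)\in Q(b)$. So $Q(a+b)=Q(a)+Q(b)$.

Put $U_0=0$. Let $a^i\in{\bf Q}^A$ be the characteristic function of
$A\setminus U_i$, and let
\[ b^i=a^m+\varepsilon a^{m-1}+\cdots+\varepsilon^{m-i}a^i,\qquad
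Q_i=Q(b^i+\cdots+b^m). \]
For small rational $\varepsilon>0$, each $\phi_{I,v}(b^i)$ is zero or has
the sign of the first nonzero term of
$\phi_{I,v}(a^m),\phi_{I,v}(a^{m-1}),\ldots$. Hence $Q_{i+1}$ is a
Minkowski summand of $Q_i$.

The vector $b^i+\cdots+b^m$ vanishes exactly on $A\cap U_i$, and $U_i$ is
balanced. So $Q_i$ is a neighbourhood of $0$ in $U_i^\perp$. Let $B_i$ be
the toric variety of $Q_i$. We obtain surjective toric morphisms
$B_0\rightarrow B_1\rightarrow\cdots\rightarrow B_m$. The rays of $B_0$ are
generated by elements of $A$. By \ref{cy}, the closure $X$ of $Z_f$ in
$B_0$ is a Calabi-Yau variety.

Over the open torus of $B_i$, the variety $B_0$ is a product. Its fibre
$Y_i$ is a projective toric variety whose rays are generated by elements of
$A\cap U_i$. The restriction of $f$ to the torus of a general fibre is a
general Laurent polynomial supported on the image of $\Delta\cap M$ in
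$M/(M\cap U_i^\perp)$. The general fibre of $X\rightarrow B_i$ is the
closure of its zero set in $Y_i$. So \ref{cy} applies again. \done

\begin{coro}
If $g=g(\Delta)\leq n-3$, then $Z_f$ is birational to a tower of $n-2-g$
Calabi-Yau fibrations as in {\rm \ref{tower}}. The smallest fibre has
dimension at most $g+1$.
\label{tower2}
\end{coro}

\section{Circuits in reflexive polyhedra}

\subsection{Two inequalities}

\begin{opr}
{\rm A {\em circuit} of dimension $d$ is a set of $r=d+1$ vectors
$v_1,\ldots,v_r\in A$, any $d$ of them linearly independent, with a relation
\[ \sum\beta_iv_i=0,\qquad\beta_1\geq\cdots\geq\beta_r>0,\qquad
\sum\beta_i=1. \]
We put $P_j=\beta_1\cdots\beta_j$ and $R_j=\beta_{j+1}+\cdots+\beta_r$, so
that $P_0=R_0=1$. We denote by $V_j$ the span of $v_1,\ldots,v_j$.}
\end{opr}

Every $v\in A$ belongs to a circuit, by Carath\'eodory's theorem applied to
$-v$. For $x\in\Delta$ one has $\sum\beta_i(\langle x,v_i\rangle+1)=1$, and
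all terms are nonnegative. Hence
\begin{equation}
\rho(v_i)\leq1/\beta_i.
\label{range}
\end{equation}
If $a_i\leq\lambda\beta_i$ for all $i$, then
$-\sum a_iv_i=\sum(\lambda\beta_i-a_i)v_i$ has nonnegative coefficients.
Hence
\begin{equation}
h\Bigl(-\sum a_iv_i\Bigr)\leq\lambda-\sum a_i.
\label{basic}
\end{equation}
When only $a_1,\ldots,a_j$ are specified, the other $a_i$ are taken to be
$0$.

We use Minkowski's theorem on linear forms. Let $\ell_1,\ldots,\ell_j$ be
real linear forms in $j$ variables with determinant $\delta\neq0$, and let
$c_1,\ldots,c_j$ be positive numbers with product at least $|\delta|$. Then
some nonzero integral point satisfies $|\ell_1|\leq c_1$ and
$|\ell_i|<c_i$ for $i>1$.

\begin{lem}
{\rm (Averkov \cite{averkov})} For $0\leq j\leq d$ one has $R_j\geq P_j$.
\label{ps}
\end{lem}

\proof The forms $\ell_i=a_i/\beta_i-(a_1+\cdots+a_j)$, $i\leq j$, have
determinant $R_j/P_j$. If it is less than $1$, there is an integral point
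$a\neq0$ with all $|\ell_i|<1$. We may assume $\sum a_i\geq0$. Apply
(\ref{basic}) with $\lambda=\sum a_i+\max|\ell_i|$. We get a nonzero vector
of $N$ with $h<1$, which is impossible. \done

The next lemma says that, in the absence of a fibration, the last factor of
$P_j$ can be dropped.

\begin{lem}
Let $2\leq j\leq d$. If $R_j\leq4^{-j}P_{j-1}$, then $V_j$ is balanced.
\label{key}
\end{lem}

\proof The forms $q$ and $b_i/\beta_i-q$ $(i<j)$ in the variables
$q,b_1,\ldots,b_{j-1}$ have determinant $1/P_{j-1}$. By the assumption,
there is a nonzero integral point with
\[ |q|\leq\frac1{4R_j},\qquad
\Bigl|\frac{b_i}{\beta_i}-q\Bigr|<\frac14\quad(i<j). \]
If $q=0$, then all $b_i$ vanish. So we may assume $q\geq1$, and then all
$b_i\geq1$. Put $c=q-\sum_{i<j}b_i$. By (\ref{basic}) with
$\lambda=q+1/4$,
\[ 1\leq h\Bigl(-\sum_{i<j}b_iv_i\Bigr)\leq c+\frac14. \]
Thus $c\geq1$.

Now put $a_i=2b_i$ for $i<j$, $a_j=2c-1$, and $\lambda=2q+1/2$. The $a_i$
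are positive integers with sum $2q-1$. For $i<j$ we have
$(2q-1/2)\beta_i<a_i<\lambda\beta_i$. Since $2qR_j\leq1/2$, we also have
\begin{eqnarray*}
a_j&\leq&2q-1-(2q-\tfrac12)(1-\beta_j-R_j)\\
&=&(2q-\tfrac12)(\beta_j+R_j)-\tfrac12\;\leq\;\lambda\beta_j.
\end{eqnarray*}
By (\ref{basic}), the nonzero vector $w=-\sum_{i\leq j}a_iv_i$ has
$h(w)\leq3/2$. Since $h(w)$ is an integer, $w\in A$. All coefficients of
the relation $w+\sum_{i\leq j}a_iv_i=0$ are positive. So
$w,v_1,\ldots,v_j$ generate $V_j$ as a cone. \done

\subsection{The product of the coefficients}

\begin{prop}
For a circuit of $r=d+1$ vectors, let $e$ be the number of indices $j$ with
$2\leq j\leq d$ such that $V_j$ is not balanced. Then

{\rm (i)} $\log(1/P_r)\leq12\,(5/6)^e\,2^d$;

{\rm (ii)} $\log(1/P_j)\leq6\cdot2^j+r^2$ for $0\leq j\leq r$.
\label{product}
\end{prop}

\proof Put $p_j=\log(1/P_j)$. For $0\leq j\leq d$, let $\mu_j=5/3$ if $j$
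is one of the $e$ indices, and $\mu_j=2$ otherwise. Define
\[ G_j=6\mu_0\cdots\mu_{j-1},\qquad F_j=G_j-2j-6, \]
\[ \delta_j=F_{j+1}-F_j=(\mu_j-1)G_j-2. \]
For $1\leq j\leq d$ we have
\begin{equation}
\delta_j-\delta_{j-1}\geq(1-\mu_{j-1}/3)\,G_{j-1}\geq2.
\label{convex}
\end{equation}
Call an index $j\geq1$ {\em good} if $p_j\leq F_j$ and
$p_{j-1}\leq F_{j-1}$. We also call $0$ good; note that $p_0=F_0=0$.

Let $j<r$ be good, and put $y=\log(1/R_j)$. We claim that
$y\leq\delta_j-2$. If $\mu_j=2$, then \ref{ps} gives
$y\leq p_j\leq G_j-6\leq\delta_j-2$. If $\mu_j=5/3$, then \ref{key} gives
\[ y\leq p_{j-1}+2j\leq G_{j-1}-4\leq\tfrac23G_j-4=\delta_j-2. \]

Since $R_j=\sum_{i\geq1}\beta_{j+i}$, there is an $i$ with
$1\leq i\leq r-j$ and $\beta_{j+i}\geq2^{-i}R_j$. The $\beta$'s do not
increase, so
\[ p_{j+k}\leq p_j+k(y+i)\qquad(0\leq k\leq i). \]
By (\ref{convex}) and the claim,
\[ F_{j+k}\geq F_j+k\delta_j+k(k-1)\geq F_j+k(y+k+1). \]
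Therefore $p_{j+k}-F_{j+k}\leq k(i-k-1)$. The right side is at most $r^2$,
and it is nonpositive for $k=i-1$ and $k=i$. So $j+i$ is good.

Starting from $0$ and repeating this step, we find that $r$ is good and that
$p_j\leq F_j+r^2$ for all $j$. It remains to note that
$F_j\leq G_j\leq6\cdot2^j$ and $G_r=6(5/6)^e2^r$. \done

\section{Calabi-Yau hypersurfaces with large Hodge numbers}

In this section $n\geq4$.

\subsection{Integral points and the defect}

A point of $M$ is determined by its pairings with $n$ linearly independent
vectors. So for any basis $u_1,\ldots,u_n\in A$ of $N_{\bf Q}$,
\begin{equation}
l(\Delta)\leq\prod(\rho(u_i)+1)\leq2^n\prod\rho(u_i).
\label{box}
\end{equation}

\begin{opr}
{\rm Choose a circuit of the largest possible dimension $d$. Complete its
first $d$ vectors to a basis of $N_{\bf Q}$ by $n-d$ elements of $A$. We
call the result a {\em standard basis}.}
\end{opr}

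Each of the added vectors lies in a circuit of dimension at most $d$. A
similar reduction to simplices is used in \cite{bkn}. Put
\[ g=g(\Delta),\qquad E=12\,(5/6)^g\,2^n. \]
Since $g\leq n-2$, we have $E\geq17(5/3)^n\geq n+(n+1)^2$.

\begin{prop}
One has $\rho(v)\leq2^E$ for all $v\in A$. A standard basis satisfies
$\prod\rho(u_i)\leq2^{6E/5}$. In particular, $\log l(\Delta)\leq2E$.
\label{first}
\end{prop}

\proof Take any circuit, of dimension $d'$. The balanced subspaces among
the $V_j$ with $2\leq j\leq\min(d',n-1)$ form a balanced flag. So there are
at most $n-2-g$ of them, and $e\geq g-(n-d')$. By \ref{product}(i),
\[ \log(1/P_{d'+1})\leq(3/5)^{n-d'}E. \]
By (\ref{range}), this bounds the sum of $\log\rho(v)$ over the circuit.
The first statement follows. For a standard basis we get
\[ \sum\log\rho(u_i)\leq(n-d+1)(3/5)^{n-d}E\leq\tfrac65E. \]
The last statement follows from (\ref{box}). \done

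\begin{prop}
One has $\log l(\Delta^*)\leq(g/3+3)E$.
\label{second}
\end{prop}

\proof We exchange the roles of $\Delta$ and $\Delta^*$. For a nonzero
$x\in\Delta\cap M$, let
$\rho^*(x)=1+\max_{y\in\Delta^*}\langle x,y\rangle$. The vertices of
$\Delta^*$ lie in $A$, so $\rho^*(x)\leq2^E$ by \ref{first}.

Put $c=\lceil g/3\rceil$ and $j=n-c$. Since $2^{-1/3}<5/6$, we have
$12\cdot2^j\leq E$. Let $d$ be the largest dimension of a circuit in
$\Delta\cap M\setminus\{0\}$.

If $d\geq j$, take the first $j$ vectors of a circuit of dimension $d$ and
complete them by $c$ integral points of $\Delta$ to a basis
$x_1,\ldots,x_n$. By (\ref{range}) and \ref{product}(ii),
\[ \sum\log\rho^*(x_i)\leq E/2+(n+1)^2+cE. \]
If $d=j-k$ with $k\geq1$, take a standard basis. By (\ref{range}) and
\ref{product}(i),
\[ \sum\log\rho^*(x_i)\leq(n-d+1)\cdot12\cdot2^d
\leq(c+1+k)2^{-k}E\leq(c+1)E. \]
In both cases (\ref{box}) gives $\log l(\Delta^*)\leq(c+2)E$. \done

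Combining \ref{formula}, \ref{first} and \ref{second}, we obtain:

\begin{theo}
Let $\Delta$ be a reflexive polyhedron of dimension $n\geq4$ and defect
$g$. Then
\[ \log\max\{h^{1,1}(\hat Z_f),\,h^{n-2,1}(\hat Z_f)\}
\leq(4g+60)\,(5/6)^g\,2^n. \]
\label{hodge}
\end{theo}

The left side does not change when $\Delta$ is replaced by $\Delta^*$.
Using \ref{tower2}, we conclude:

\begin{coro}
Let $H$ be the larger of the two Hodge numbers.

{\rm (i)} If $\log H>(6n+75)(5/3)^n$, then the general members of
${\cal F}(\Delta)$ and ${\cal F}(\Delta^*)$ are both birational to
Calabi-Yau fibrations.

{\rm (ii)} For every $\varepsilon>0$ there is a constant $C$, independent
of $n$, such that $\log H\geq\varepsilon2^n$ implies $g(\Delta)\leq C$ and
$g(\Delta^*)\leq C$.
\label{large}
\end{coro}

The following well-known simplex (cf.\ \cite{nill}) shows how large the
Hodge numbers can be.

\begin{exam}
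{\rm Put $t=t_{n-1}$ and
$(d_1,\ldots,d_{n+1})=(s_1,\ldots,s_{n-1},2t,2t)$. The simplex
\[ \Delta=\Bigl\{x\in{\bf Q}_{\geq0}^{n+1}\;\Big|\;\sum x_i/d_i=1\Bigr\}, \]
with origin $(1,\ldots,1)$ and the lattice induced from ${\bf Z}^{n+1}$, is
reflexive. Every choice of integers $0\leq x_i\leq s_i/2n$ for $i<n$
extends to an integral point of $\Delta$ in at least $t$ ways. Hence
\[ l(\Delta)\geq t^2/(2n)^{n-1}\geq t_n/(2n)^n
\geq(2n)^{-n}\,1806^{2^{n-4}}. \]
All these points have $x_1=x_2=0$, so none is interior to a face of
codimension $1$. By \ref{formula}, the same lower bound holds for
$h^{n-2,1}+n+1$.}
\label{largest}
\end{exam}

\subsection{Fibrations by curves of genus one}

Put $\theta=511^{1/16}$. The comparison argument in the next proof follows
Soundararajan's treatment of Egyptian fractions \cite{sound}.

\begin{lem}
Assume that there is no balanced plane. Then every circuit of dimension $d$
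satisfies $R_j\geq\theta^{-2^j}$ for $0\leq j\leq d$.
\label{tails}
\end{lem}

\proof We have $\beta_1\leq1/2$ by \ref{ps}. This settles the case $d=1$.
A circuit of dimension $2$ spans a balanced plane, so we may assume
$d\geq3$.

If $\beta_2>1/4$, then (\ref{basic}) gives $h(-v_1-v_2)<2$. If
$\beta_1>2/5$ and $\beta_2>1/5$, it gives $h(-2v_1-v_2)<2$. In both cases
the vector lies in $A$, and $V_2$ is balanced. Thus either $\beta_2\leq1/5$,
or $\beta_1\leq2/5$ and $\beta_2\leq1/4$. Since $\beta_3\leq\beta_2$, we get
\[ R_1\geq1/2,\qquad R_2\geq3/10,\qquad R_3\geq1/10. \]

Let $\tau_4=510$ and $\tau_{j+1}=\tau_j(\tau_j+1)$. Consider the sequence
\[ (\alpha_1,\alpha_2,\ldots)=\Bigl(\frac12,\frac15,\frac15,\frac5{51},
\frac1{\tau_4+1},\frac1{\tau_5+1},\ldots\Bigr). \]
Put $R'_j=1-\alpha_1-\cdots-\alpha_j$ and $P'_j=\alpha_1\cdots\alpha_j$.
Then $R'_j=P'_j=1/\tau_j$ for $j\geq4$. We show by induction that
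$R_j\geq R'_j$. This is already known for $j\leq3$.

Suppose that $j\geq4$ is the first index with $R_j<R'_j$. By \ref{ps},
$P_j<P'_j$. Let $k\in\{0,\ldots,j\}$ maximize $P_k/P'_k$. Then $k<j$, and
all the sums $\sum_{k<i\leq i_0}\ln(\beta_i/\alpha_i)$ with $k<i_0\leq j$
are nonpositive. The $\beta_i$ are positive and do not increase, so
summation by parts gives
\[ \sum_{k<i\leq j}(\beta_i-\alpha_i)\leq
\sum_{k<i\leq j}\beta_i\ln(\beta_i/\alpha_i)\leq0. \]
Hence $R_j-R'_j\geq R_k-R'_k\geq0$, a contradiction.

Finally, $\tau_j+1\leq511^{2^{j-4}}$ for $j\geq4$. For $j\leq3$ the
inequality $1/R'_j\leq\theta^{2^j}$ is checked directly. \done

\begin{theo}
If $l(\Delta)>(2n+2)^n\,511^{2^{n-4}}$, then $Z_f$ is birational to a
Calabi-Yau variety fibred in curves of genus one over a toric variety.
\label{genusone}
\end{theo}

\proof By \ref{tower}, it is enough to find a balanced plane. Suppose that
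there is none. By \ref{tails}, every circuit satisfies
\[ 1/\beta_{j+1}\leq(n+1)/R_j\leq(n+1)\,\theta^{2^j}. \]
By (\ref{range}), a standard basis then satisfies
\[ \prod\rho(u_i)\leq(n+1)^n\,\theta^{(n-d+1)2^d}
\leq(n+1)^n\,\theta^{2^n}. \]
Together with (\ref{box}), this contradicts the assumption. \done

For $n\geq10$ this threshold is smaller than the lower bound in
\ref{largest}. For large $n$ it is smaller than the $5/6$-th power of that
bound.

\section{Typical and exceptional polyhedra}

\subsection{The defect of almost all reflexive polyhedra}

Let ${\cal N}(n)$ be the number of $n$-dimensional reflexive polyhedra up to
$GL(n,{\bf Z})$. We first need a lower bound for it. Sylvester's sequence
was used to make reflexive polyhedra with long edges in \cite{hm,nill}. We
use it in the same way to insert a $3$-dimensional face.

\begin{lem}
Let $k=n-3$ and $t=t_k$. Let $K\subset{\bf Q}^3$ be an integral polyhedron
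with $0$ in its interior, such that $tK^*$ is integral. Let
$e_1,\ldots,e_k$ be the unit vectors of ${\bf Z}^k$, and put
$w=-\sum(t/s_i)e_i$. Then the convex hull $\Pi(K)$ of the points $(e_i,0)$
and of $\{w\}\times K$ is reflexive in ${\bf Z}^k\oplus{\bf Z}^3$.
\label{insert}
\end{lem}

\proof The origin is an interior point, because $\sum e_i/s_i+w/t=0$. For a
point $(x,\eta)$ of the dual space put $\xi_i=(x_i+1)/s_i$. By
(\ref{sylv}), $\langle x,w\rangle+1=t(1-\sum\xi_i)$. So the dual polyhedron
is given by
\[ \xi_i\geq0,\qquad\sum\xi_i\leq1,\qquad
\eta\in\Bigl(1-\sum\xi_i\Bigr)tK^*. \]
It is the convex hull of $\{\xi=0\}\times tK^*$ and of the $k$ points at
which $\xi$ is a unit vector and $\eta=0$. Thus it is integral. \done

\begin{prop}
Let $n\geq8$ and $L=t_{n-4}/2$. Then ${\cal N}(n)\geq2^L/(2L+n+6)^n$.
\label{many}
\end{prop}

\proof The number $t=t_{n-3}=2L(2L+1)$ is divisible by $L$. For
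$J\subset\{1,\ldots,L\}$ put $\gamma_J(x,y)=\sum_{j\in J}|x-jy|$, and let
\[ K_J=\{(x,y,z)\mid|x|\leq L,\ |y|\leq1,\ \gamma_J(x,y)-1\leq z\leq t\}. \]
On the rectangle $|x|\leq L$, $|y|\leq1$ we have $\gamma_J\leq2L^2<t$. The
vertices of $K_J$ lie over the corners of the rectangle, over its centre,
or over the points $\pm(j,1)$. So they are integral, and there are at most
$2L+9$ of them.

The polyhedron $K_J$ is defined by inequalities $\ell\geq-c$, where $\ell$
is an integral linear form and $c\in\{1,L,t\}$. So $0$ is an interior point
and $tK_J^*$ is integral. By \ref{insert}, we get $2^L$ different reflexive
polyhedra $\Pi(K_J)$, each with at most $2L+n+6$ vertices.

They have $n$ linearly independent vertices in common, namely the $(e_i,0)$
and three of the points $(w,\pm L,\pm1,t)$. An isomorphism
$\Pi(K_{J'})\rightarrow\Pi(K_J)$ is determined by the images of these
vertices, and for fixed $J$ it determines $J'$. So each isomorphism class
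contains at most $(2L+n+6)^n$ of our polyhedra. \done

\begin{theo}
For large $n$, the number of $n$-dimensional reflexive polyhedra with
$g(\Delta)>32$ or $g(\Delta^*)>32$ is at most
\[ 2^{-2^{2^n/25}}\,{\cal N}(n). \]
For all the others, the general members of ${\cal F}(\Delta)$ and
${\cal F}(\Delta^*)$ are birational to towers of at least $n-34$ Calabi-Yau
fibrations, with smallest fibre of dimension at most $33$.
\label{almost}
\end{theo}

\proof Suppose that $g(\Delta)\geq33$. Since
$\frac65\cdot12\cdot(5/6)^{33}<0.036$, Proposition \ref{first} gives a
basis $u_1,\ldots,u_n\in A$ with
\[ \prod\rho(u_i)\leq W=2^{0.036\cdot2^n}. \]
Embed $M$ in ${\bf Z}^n$ by $x\mapsto(\langle x,u_i\rangle)$. Then $\Delta$
lies in the box $\prod[-1,\rho(u_i)-1]$. There are at most $W^n$ such
boxes, and each has at most $2^nW$ integral points.

The index of $M$ in ${\bf Z}^n$ divides the determinant of any $n$ linearly
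independent vertices of $\Delta$. So it is at most $n!\,W$. By the Hermite
normal form, there are at most $(n!\,W+1)^{n^2}$ possibilities for $M$.

The pair $(\Delta,M)$ is determined by the sublattice and the set of
vertices. Hence the number of polyhedra with $g(\Delta)\geq33$ is at most
\[ W^n\,(n!\,W+1)^{n^2}\,2^{2^nW}, \]
which is at most $2^{2^{n+1}W}$ for large $n$. Duality is a bijection, so
the same bound holds for the condition $g(\Delta^*)\geq33$.

On the other hand, $L\geq2^{2^n/24-1}$ by (\ref{sylv}), and
${\cal N}(n)\geq2^{L/2}$ for large $n$ by \ref{many}. Since
$0.036<1/25<1/24$, the proportion in question is at most
$2^{-L/4}\leq2^{-2^{2^n/25}}$ for large $n$. The last statement follows
from \ref{tower2}. \done

\subsection{Hypersurfaces without fibrations}

We show that the threshold in \ref{large}(i) must be doubly exponential.
Repeating the terms of Sylvester's sequence in order to remove integral
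points is an idea taken from Kasprzyk's terminal weighted projective spaces
\cite{kasp}.

Let $k\geq1$, $n=3k+2$, $t=t_k$ and $\kappa=3t/2$. Since $s_1=2$ and the
other $s_i$ are odd, $\kappa$ is odd. Let $d_0,\ldots,d_n$ be the numbers
$3t,3s_1,\ldots,3s_k$, each written three times, with $d_0=d_1=d_2=3t$.
Then $\sum1/d_i=1$. Let $\overline N\subset{\bf Q}^{n+1}$ be generated by
${\bf Z}^{n+1}$ and the vectors
\[ o=(1/d_0,\ldots,1/d_n),\qquad u=(1/\kappa,-1/\kappa,0,\ldots,0). \]
Let $N$ be the set of points of $\overline N$ with coordinate sum $1$,
regarded as a lattice with origin $o$. Let $\Delta^*$ be the simplex whose
vertices are the unit vectors $v_0,\ldots,v_n$. The function $d_iy_i$ is
integral on $\overline N$, vanishes on the $i$-th facet and equals $1$ at
$o$. So $\Delta^*$ is reflexive. Let $\Delta$ be its dual.

\begin{lem}
The set $A$ consists of the vertices of $\Delta^*$ and of $\kappa-1$
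interior points of the edge $[v_0,v_1]$. Every circuit has dimension $n$.
\label{points}
\end{lem}

\proof Write $\{z\}$ for the fractional part of $z$. An integral point of
$\Delta^*$ other than a vertex is the vector of fractional parts of some
$qo+ju$ with $0\leq q<3t$. These fractional parts must have sum $1$. Put
\[ \sigma(q)=\Bigl\{\frac q{3t}\Bigr\}
+\sum_{i\leq k}\Bigl\{\frac q{3s_i}\Bigr\}. \]
Then $\sigma(q)\equiv q/3\pmod1$. If $q\equiv q_0\pmod3$ with
$q_0\in\{0,1,2\}$, then the residues of $q$ modulo $3t$ and modulo $3s_i$
are at least $q_0$. So $\sigma(q)\geq q_0/3$, with equality only for
$q=q_0$. Hence $\sigma(q)\geq1$ for $q\geq3$.

The first two fractional parts of $qo+ju$ have sum at least $\{2q/3t\}$. So
the total sum is at least $3\sigma(q)-1\geq2$ for $q\geq3$, and at least
$3\sigma(2)=2$ for $q=2$. For $q=1$ the sum is $1$ only if $j/\kappa$ is
congruent to $0$ or $\pm1/3t$ modulo $1$. Since $\kappa<3t$, this gives
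only the origin. For $q=0$ we get the interior points of the edge.

The convex hull of a circuit contains $o$. So the circuit contains
$v_2,\ldots,v_n$, and the convex hull of its other points contains the
midpoint of $[v_0,v_1]$. This midpoint is not integral, because $\kappa$ is
odd. Hence the circuit has at least two points on the edge, and its
dimension is $n$. \done

\begin{theo}
For this polyhedron $\Delta$, the Picard number of $\hat Z_f$ is
$3t_k/2>2^{2^{(n-5)/3}}$. No Calabi-Yau variety birational to $Z_f$ has a
surjective morphism to a projective variety $B$ with $0<\dim B<n-1$.
\end{theo}

\proof The Picard number is given by \ref{formula} and \ref{points}, and
$t_k\geq2^{2^{k-1}}$.

For $v\in A$, let $E_v$ be the intersection of $\hat Z_f$ with the toric
divisor $D_v$. In our example the $E_v$ are irreducible. By the proof of
the formula for $h^{1,1}$ in \cite[\S4.4]{bat}, they generate the divisor
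class group of $\hat Z_f$ over ${\bf Q}$. Let $D=\sum a_vE_v$ with
$a_v\in{\bf Z}$. We claim that $H^0(\hat Z_f,D)$ is spanned by the
monomials with exponents in the polyhedron $Q(a)$ from the proof of
\ref{tower}.

The simplicial toric variety ${\bf P}_\Delta$ has Picard number one, so
$H^1$ of every Weil divisor on it vanishes. Hence a section of $D$ is the
restriction of a Laurent polynomial $\psi$ whose exponents satisfy
$\langle x,v_i\rangle\geq-a_{v_i}$ for $0\leq i\leq n$. Regard $\psi$ and
$f$ as polynomials in the homogeneous coordinates $z_0,\ldots,z_n$. The
polynomial $f$ contains the monomial $z_2^{3t}$. After division with
remainder, we may assume that $\psi$ has degree less than $3t$ in $z_2$.

Let $v$ be an interior point of the edge. The initial form of $f$ with
respect to $v$ is $f(0,0,z_2,\ldots,z_n)$. It is reduced and has terms of
degrees $0$ and $3t$ in $z_2$. So it does not divide the initial form of
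$\psi$, even as a Laurent polynomial. Therefore the order of $\psi$ along
$E_v$ is the minimum of $\langle x,v\rangle$ over its exponents. This proves
the claim.

Suppose that $h^0(D)\geq2$, so that $\dim Q(a)\geq1$. If $\dim Q(a)<n$,
then the vectors $v$ whose inequalities are equalities on all of $Q(a)$
satisfy a nontrivial nonnegative relation, and they span a proper subspace.
They contain a circuit of dimension less than $n$, contrary to
\ref{points}. So $\dim Q(a)=n$, and $D$ is big.

Finally, let $X\rightarrow B$ be a morphism as in the statement. Both
$\hat Z_f$ and $X$ have trivial canonical class, $\hat Z_f$ is terminal, and
$X$ is canonical. So every prime divisor of $X$ is the image of a prime
divisor of $\hat Z_f$. The pull-back to $\hat Z_f$ of an ample divisor on
$B$ then has Iitaka dimension $\dim B$. A multiple of it has two
independent sections but is not big. This is a contradiction. \done

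\end{document}
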